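\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cD}{\mathcal D}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}

\begin{document}
\title{\bf COMPRESSING NOISY MIXED-STATE SOURCES\\
BY SENDING CLASSICAL AND QUANTUM INFORMATION}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study visible compression of memoryless mixed-state sources when Alice and Bob
share randomness but no entanglement. In general, the optimal rate for quantum
messages is known only as a limit over block lengths. We evaluate it to two orders
for every source whose states $\rho+\lambda\Delta_a$ cluster around an invertible
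state $\rho$. The rate is $\frac12\lambda^2[J(t)+O(t^2\ln\frac1t)]$, where
$t=1/\ln\frac1\lambda$ and $J$ is a single-letter function. The leading term is the
rate of Soljanin's classical algorithm with the best decomposition. For
noncommuting states, quantum messages save a fraction of order
$1/\ln\frac1\lambda$ of that rate, and no code saves more. As a consequence, the
optimal rate can exceed the Holevo quantity by an arbitrarily large factor, even
for two qubit states. For classical messages and arbitrary sources, we also find
the exact exponent with which the fidelity vanishes below the optimal rate.
\end{abstract}

\section{Introduction}

A memoryless quantum source draws letters independently from a finite alphabet,
and each letter names a density matrix. In {\it visible} compression, Alice reads
the letters and sends a short message, from which Bob has to produce the
corresponding product state. Every scheme needs a rate of at least the Holevo
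quantity $\chi$ of the source \cite{hor,bcfjs}.

Soljanin \cite{sol} gave a scheme for arbitrary mixed states that uses only
classical messages and shared randomness. Each state is written as a mixture of
pure states from a common list, and Alice tells Bob which of them to prepare. The
rate is a classical mutual information, in general larger than $\chi$. This raises
the question of how much of the gap is due to the scheme, and how much to the lower
bound.

We answer the question for noisy sources, whose states are all close to one
invertible state. We construct codes whose rate is strictly below that of every
classical code when the states do not commute, and we prove a lower bound for all
quantum codes that matches their rate to two orders. Almost the entire gap turns
out to be due to the bound $\chi$. In the last part of the paper we return to
classical messages and arbitrary sources, and determine how fast the best fidelity
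decays when the rate is too small.

\subsection{Problem Formulation}

Let $P$ be a strictly positive distribution on a finite alphabet $\cX$, let
$\rho_a$, $a\in\cX$, be density matrices on $\mathbb C^d$, and let
$\rho=\sum_aP(a)\rho_a$. A sequence $\bm x\in\cX^n$ has probability $P^n(\bm x)$ and
state $\rho_{\bm x}=\rho_{x_1}\otimes\dots\otimes\rho_{x_n}$. Logarithms are natural,
and $\psi$ stands for the projector $\ket\psi\bra\psi$.

In a code of rate $R$, Alice and Bob share a random seed $u$, which is independent
of the source and may take any finite number of values. Alice sends a state
$\omega_{\bm x,u}$ of a system of dimension at most $e^{nR}$, and Bob applies a
channel $\cD_u$. His density matrix is
$\hat\rho_{\bm x}=\mathbb E_u\,\cD_u(\omega_{\bm x,u})$. The code is {\it classical} if
all $\omega_{\bm x,u}$ are diagonal in a fixed basis. With the fidelity
$F(\sigma,\tau)=\|\sqrt\sigma\sqrt\tau\|_1^2$, a rate is achievable if there are codes
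of that rate with
\begin{equation}
\sum_{\bm x}P^n(\bm x)F(\rho_{\bm x},\hat\rho_{\bm x})\to1
\quad\text{as } n\to\infty .
\label{eq:crit}
\end{equation}
This is equivalent to
$\sum_{\bm x}P^n(\bm x)\|\rho_{\bm x}-\hat\rho_{\bm x}\|_1\to0$ \cite[Ch.~9]{nc}. The
infimum of achievable rates is denoted by $R_q$, and by $R_c$ if only classical
codes are allowed.

A {\it noisy source} has states
\begin{equation}
\rho_a=\rho+\lambda\Delta_a ,
\label{eq:noisy}
\end{equation}
where $\rho$ is invertible and the $\Delta_a$ are traceless Hermitian matrices, not
all zero, with $\sum_aP(a)\Delta_a=0$. We study $R_q$ and $R_c$ as
$\lambda\downarrow0$; thus $n\to\infty$ is taken first. Constants in $O(\cdot)$ depend
only on $P$, $\rho$, and the $\Delta_a$.

\begin{example}\label{ex:six}
Let $\rho_a=\lambda\psi_a+(1-\lambda)I/2$, where the $\psi_a$ are the six eigenstates of
the Pauli matrices, taken with equal probabilities. We shall see that
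\[
\chi\sim\frac{\lambda^2}{2},\qquad R_c\sim\frac{3\lambda^2}{2},\qquad
R_q=\frac{3\lambda^2}{2}\Bigl(1-\frac{2+o(1)}{\ln(1/\lambda)}\Bigr).
\]
\end{example}

\subsection{Information Measures}

We write $H$ and $S$ for the Shannon and von Neumann entropies, $D(\cdot\|\cdot)$
for relative entropy, and $I(P,W)$ for the mutual information across a stochastic
matrix $W$ with input $P$. The Holevo quantity is
$\chi=\sum_aP(a)D(\rho_a\|\rho)$. Let $\ell(x,y)=(x-y)/(\ln x-\ln y)$, with
$\ell(x,x)=x$, be the logarithmic mean. If $\rho=\sum_jr_j\ket j\bra j$, the usual
Taylor expansion of relative entropy gives, for the source (\ref{eq:noisy}),
\begin{equation}
\chi=\frac{\lambda^2}{2}\bigl[\beta+O(\lambda)\bigr],\qquad
\beta=\sum_aP(a)\sum_{j,k}\frac{|\bra j\Delta_a\ket k|^2}{\ell(r_j,r_k)} .
\label{eq:chi}
\end{equation}

We need one more measure. A {\it decomposition} of $\rho$ is a finite family of pure
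states $\psi_b$ and weights $Q(b)>0$ with $\sum_bQ(b)\psi_b=\rho$. For a tuple
$B=(B_a)_{a\in\cX}$ of Hermitian matrices, put
\[
\kappa(B)=\max_{\{Q(b),\psi_b\}}\sum_{a,b}P(a)Q(b)(\tr\psi_bB_a)^2,\qquad
\mu(B)=\sum_aP(a)\tr\rho B_a^2 .
\]
Clearly $\kappa\le\mu$. For $0\le t\le1$, define
\begin{equation}
J(t)=\max_B\Bigl\{2\sum_aP(a)\tr\Delta_aB_a-(1-t)\kappa(B)-t\mu(B)\Bigr\}.
\label{eq:J}
\end{equation}
This concave maximization involves a single letter of the source.

\subsection{Known Results}

The rate $\chi$ is achievable for pure states \cite{sch} and, with shared
randomness, for commuting states \cite{dvc}. Soljanin \cite{sol} achieves $I(P,W)$
whenever $\rho_a=\sum_bW(b|a)\psi_b$. Nator and Pereg \cite{np} proved the matching
converse for classical codes, so that
\begin{equation}
R_c=\min\Bigl\{I(P,W):\ \rho_a=\sum_bW(b|a)\psi_b\ \text{ for all }a\Bigr\},
\label{eq:Rc}
\end{equation}
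where the finite list $\{\psi_b\}$ is also optimized. The related problem of
generating a family of states from the least classical Fisher information is
Matsumoto's reverse estimation \cite{mat}, and $J(0)$ is a quantity of that kind.

For quantum messages, Winter \cite{win} conjectured that $R_q=\chi$. Polloreno
\cite{pol} recently showed that equality holds only when the quantum parts of the
Koashi--Imoto decomposition of the source are pure. He also expressed $R_q$ as a
limit over block lengths, and showed that the limit cannot in general be removed.
His proof that $R_q>\chi$ is a limiting argument and does not give the size of the
gap.

Our main result, Theorem~\ref{th:main}, evaluates that limit for noisy sources:
\[
R_q=\frac{\lambda^2}{2}\Bigl[J(t)+O\bigl(t^2\ln\tfrac1t\bigr)\Bigr],\qquad
t=\frac1{\ln(1/\lambda)} .
\]
It is an expansion, and we do not claim an exact value of $R_q$ at fixed $\lambda$.

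The decay of the fidelity below the optimal rate is known for the simulation of
classical channels, and of classical-quantum channels when entanglement is free
\cite{oyb}. Theorem~\ref{th:exp} treats noncommuting states with classical messages
and no entanglement, where the threshold is $R_c$ rather than $\chi$.

\subsection{The Idea for the Algorithm and Its Converse}

Alice can move Bob's state away from $\rho$ in two ways. She can bias the choice of
the pure state $\psi_b$, and a bias of size $\theta$ costs a rate of order
$\theta^2$. She can also rotate $\psi_b$ by an angle $\theta$ and send the result by
Schumacher compression, which costs about $\theta^2\ln(1/\theta^2)$. The second way is
more expensive by a logarithm. Since both costs are nearly quadratic, it still pays
to produce a fraction of order $t$ of the signal by rotation.

For the converse, let $\omega$ be the average message. It has little entropy per
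letter, and so each output of Bob's decoder is close to what he could get by
measuring the message and preparing a state. This closeness is of order $\lambda$,
the size of the signal itself, and cannot be used directly. We therefore split
Bob's observables in the eigenbasis of $\omega$. Matrix elements between eigenvalues
whose ratio is below roughly $\lambda^{-2}$ are well described by the measurement.
The other elements need not be, but relative entropy discounts them by the factor
$t$. The two parts give the two quadratic terms in (\ref{eq:J}).

\section{Observables on Mixed Quantum States}

\subsection{Three Quadratic Forms}

Let $\omega=\sum_jw_j\ket j\bra j$ be an invertible density matrix of any finite
dimension. For Hermitian $O$, the arithmetic, logarithmic, and geometric means give
the forms
\begin{align*}
A_\omega(O)&=\sum_{j,k}\tfrac12(w_j+w_k)|O_{jk}|^2=\tr\omega O^2,\\
L_\omega(O)&=\sum_{j,k}\ell(w_j,w_k)|O_{jk}|^2=\int_0^1\tr\omega^sO\omega^{1-s}O\,ds,\\
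G_\omega(O)&=\sum_{j,k}\sqrt{w_jw_k}\,|O_{jk}|^2=\tr\sqrt\omega O\sqrt\omega O .
\end{align*}
The second is the Bogoliubov--Kubo--Mori form. In the next two lemmas $\|\cdot\|$ is
the operator norm, and the bounds do not depend on the dimension.

\begin{lemma}\label{le:gibbs}
If $\|O\|\le h$, then for every state $\sigma$,
\[
\tr(\sigma-\omega)O\le D(\sigma\|\omega)+\tfrac12L_\omega(O)+\tfrac16h^3e^h .
\]
\end{lemma}

\begin{proof}
By the Gibbs variational principle,
\[
\tr\sigma O-D(\sigma\|\omega)\le\ln\tr e^{\ln\omega+O}\le\tr e^{\ln\omega+O}-1 .
\]
The term of order $m$ in the Dyson series of this trace is the integral of
$\tr\omega^{s_0}O\omega^{s_1}\cdots O\omega^{s_m}$ over the simplex $\sum_is_i=1$, of
volume $1/m!$. The first three terms are $1$, $\tr\omega O$, and $\frac12L_\omega(O)$.
By H\"older's inequality, the integrand has modulus at most $h^m$, so the remaining
terms sum to at most $h^3e^h/6$.
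\end{proof}

\begin{lemma}\label{le:split}
If $O,O'$ are Hermitian with norms at most $h$, and $0<t\le1$, then
\[
L_\omega(O)\le tA_\omega(O)+(1-t)A_\omega(O')+2h\sqrt{e^{1/t}G_\omega(O-O')} .
\]
\end{lemma}

\begin{proof}
For a pair $(j,k)$, put $\nu=\frac12|\ln(w_j/w_k)|$. The ratio of the logarithmic to
the arithmetic mean is $(\tanh\nu)/\nu\le\min\{1,1/\nu\}$. The ratio of the arithmetic
to the geometric mean is $\cosh\nu\le e^\nu$. Let $A^-$ be the part of the sum
$A_\omega$ over pairs with $\nu\le1/t$. Then
\[
L_\omega\le A^-+t(A_\omega-A^-)=tA_\omega+(1-t)A^-,\qquad A^-\le e^{1/t}G_\omega .
\]
The form $A^-$ is positive semidefinite, so by the Cauchy--Schwarz inequality
\[
A^-(O)-A^-(O')\le\sqrt{A^-(O+O')\,A^-(O-O')} .
\]
Now use $A^-(O')\le A_\omega(O')$ and $A^-(O+O')\le4h^2$.
\end{proof}

\subsection{Optimal Decompositions}

An invertible $\rho$ has a decomposition $\{Q_0(b),\psi^0_b\}$ whose projectors span
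the Hermitian matrices. To get one, give small weights to a finite spanning family
and diagonalize what is left of $\rho$. We fix such a {\it spanning decomposition}.

\begin{lemma}\label{le:saddle}
The maximum in (\ref{eq:J}) is attained, and every maximizer has $\|B_a\|\le h_0$,
with $h_0$ independent of $t$. For $0\le t<1$, a tuple $B$ is a maximizer if and only
if some decomposition attaining $\kappa(B)$ satisfies, with $f_a(b)=\tr\psi_bB_a$,
\begin{equation}
\Delta_a=(1-t)\sum_bQ(b)f_a(b)\psi_b+\frac t2(\rho B_a+B_a\rho)
\quad\text{for all }a.
\label{eq:stat}
\end{equation}
In that case $\tr\rho B_a=0$ and
\begin{equation}
J(t)=\sum_aP(a)\tr\Delta_aB_a=(1-t)\kappa(B)+t\mu(B).
\label{eq:value}
\end{equation}
\end{lemma}

\begin{proof}
A decomposition defines a quadratic form $K(B)=\sum_{a,b}P(a)Q(b)(\tr\psi_bB_a)^2$,
which is linear in $\sum_bQ(b)\psi_b\otimes\psi_b$. By Carath\'eodory's theorem these
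forms make up a compact convex set, so $\kappa$ is indeed a maximum. The form of the
spanning decomposition is positive definite, and $\mu\ge\kappa$. Hence the objective
in (\ref{eq:J}), which vanishes at $B=0$, is negative outside a ball that does not
depend on $t$. This proves the first claim.

The function $2\sum_aP(a)\tr\Delta_aB_a-(1-t)K(B)-t\mu(B)$ is concave in $B$ and affine
in $K$, and its minimum over $K$ is the objective in (\ref{eq:J}). By the minimax
theorem \cite{sion}, $B$ is a maximizer exactly when $(B,K)$ is a saddle point for
some $K$. For $t<1$ this means that $K(B)=\kappa(B)$ and that the gradient in $B$
vanishes, which is (\ref{eq:stat}). The trace of (\ref{eq:stat}) gives
$\tr\rho B_a=0$. Multiplying (\ref{eq:stat}) by $P(a)B_a$, taking the trace, and
summing over $a$ gives (\ref{eq:value}).
\end{proof}

\section{Mixed State Compression}

\subsection{The Algorithm}

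Suppose that
\begin{equation}
\rho_a=\sum_{b\in\cY}W(b|a)\varphi_{ab},
\label{eq:dec}
\end{equation}
where the pure states $\varphi_{ab}$ may now depend on $a$. Put
\[
\bar Q(b)=\sum_aP(a)W(b|a),\qquad
\tau_b=\sum_a\frac{P(a)W(b|a)}{\bar Q(b)}\varphi_{ab},\qquad
\bar S=\sum_b\bar Q(b)S(\tau_b).
\]
The following combination of channel simulation and Schumacher compression is due
to Hayden, Jozsa, and Winter \cite{hjw}, and was applied to mixed states in
\cite{pol}. Our part is the choice of (\ref{eq:dec}) in the next subsection. Fix
$\delta>0$.

\begin{enumerate}
\item Alice and Bob run the algorithm of \cite{sol} for the matrix $W$, at rate
$I(P,W)+\delta$. Both end with the same $\bm y\in\cY^n$, which is a fixed sequence if
that algorithm signals an error.
\item Both compute the projector $\Pi_{\bm y}$ onto the eigenvectors of
$\tau_{\bm y}=\bigotimes_i\tau_{y_i}$ with eigenvalues at least $e^{-n(\bar S+\delta)}$.
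Its rank is at most $e^{n(\bar S+\delta)}$.
\item Alice prepares $\varphi_{\bm x\bm y}=\bigotimes_i\varphi_{x_iy_i}$ and measures
$\{\Pi_{\bm y},I-\Pi_{\bm y}\}$. On the first outcome she sends the resulting state,
and on the second an arbitrary one.
\item Bob embeds the range of $\Pi_{\bm y}$ back into $(\mathbb C^d)^{\otimes n}$.
\end{enumerate}

By Theorem~1 of \cite{sol}, applied to orthogonal pure states, the law of
$(\bm x,\bm y)$ approaches $P^n(\bm x)W^n(\bm y|\bm x)$ in total variation. Under the
latter law,
$\mathbb E\tr\Pi_{\bm y}\varphi_{\bm x\bm y}=\mathbb E\tr\Pi_{\bm y}\tau_{\bm y}\to1$ by the
law of large numbers. So the expected trace distance between Bob's state and
$\varphi_{\bm x\bm y}$ tends to $0$. Since
$\sum_{\bm y}W^n(\bm y|\bm x)\varphi_{\bm x\bm y}=\rho_{\bm x}$, convexity of the trace norm
gives (\ref{eq:crit}). Therefore
\begin{equation}
R_q\le I(P,W)+\bar S .
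\label{eq:hjw}
\end{equation}

\subsection{Bob's Density Matrix}

Consider the source (\ref{eq:noisy}) with $\lambda$ small, and let
$t=1/\ln(1/\lambda)$. Take $B$, $Q$, $\psi_b$, and $f_a$ from Lemma~\ref{le:saddle}, and
set
\[
W'(b|a)=Q(b)\bigl(1+\lambda f_a(b)\bigr),\qquad
\ket{\varphi_{ab}}\propto\ket{\psi_b}+\frac{\lambda t}{2}\bigl(B_a-f_a(b)\bigr)\ket{\psi_b}.
\]
The matrix $W'$ is stochastic because $|f_a|\le h_0$ and
$\sum_bQ(b)f_a(b)=\tr\rho B_a=0$. The vector added to $\ket{\psi_b}$ is orthogonal to
it, so
\[
\varphi_{ab}=\psi_b+\frac{\lambda t}2\bigl(B_a\psi_b+\psi_bB_a-2f_a(b)\psi_b\bigr)
+O(\lambda^2),
\]
uniformly in $b$. By (\ref{eq:stat}),
\[
\rho'_a:=\sum_bW'(b|a)\varphi_{ab}=\rho+\lambda\Delta_a+O(\lambda^2).
\]

An error of order $\lambda^2$ per letter would accumulate over the block, so it has
to be removed. Define $\rho''_a$ by $\rho_a=(1-\lambda)\rho'_a+\lambda\rho''_a$. It has
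trace one and equals $\rho+O(\lambda)$. In terms of the spanning decomposition,
\[
\rho''_a=\sum_bW''(b|a)\psi^0_b,\qquad W''(b|a)=Q_0(b)\bigl(1+O(\lambda)\bigr),
\]
and $W''$ is stochastic for small $\lambda$. Let $\cY$ be the disjoint union of the two
index sets. Use the weights $(1-\lambda)W'$ and states $\varphi_{ab}$ on the first, and
the weights $\lambda W''$ and states $\psi^0_b$ on the second. Then (\ref{eq:dec}) holds
exactly.

\subsection{Achievable Compression Rate}

\begin{theorem}\label{th:ach}
For the source (\ref{eq:noisy}) and $t=1/\ln(1/\lambda)$,
\[
R_q\le\frac{\lambda^2}2\Bigl[J(t)+O\bigl(t^2\ln\tfrac1t\bigr)\Bigr],\qquad
R_c\le\frac{\lambda^2}2\bigl[J(0)+O(\lambda)\bigr].
\]
\end{theorem}

\begin{proof}
The part of $\cY$ that occurs is independent of $a$, so
$I(P,W)=(1-\lambda)I(P,W')+\lambda I(P,W'')$. Here $I(P,W'')=O(\lambda^2)$, and
\begin{equation}
I(P,W')\le\sum_aP(a)D\bigl(W'(\cdot|a)\|Q\bigr)=\frac{\lambda^2}2\kappa(B)+O(\lambda^3).
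\label{eq:Ibound}
\end{equation}

On the second part of $\cY$, the states $\tau_b$ are pure. On the first, let
$\epsilon_b=1-\tr\tau_b\psi_b$. Dephasing in a basis that contains $\ket{\psi_b}$ shows
that $S(\tau_b)\le\epsilon_b\ln(ed/\epsilon_b)$, and this bound is concave and increasing
on $[0,1]$. We have
\[
1-\tr\varphi_{ab}\psi_b\le\frac{\lambda^2t^2}4\bigl(\tr\psi_bB_a^2-f_a(b)^2\bigr),\qquad
W'(b|a)\le(1+\lambda h_0)Q(b).
\]
So the mean of $\epsilon_b$ under $P$ and $W'$ is at most $\lambda^2t^2m/4$, where
$m=(1+\lambda h_0)(\mu(B)-\kappa(B))$ is bounded. Since $\ln(1/\lambda^2)=2/t$,
\[
\bar S\le\frac{\lambda^2t^2m}4\Bigl(\frac2t+2\ln\frac1t+\ln\frac{4ed}m\Bigr)
=\frac{\lambda^2}2\Bigl[t\bigl(\mu(B)-\kappa(B)\bigr)+O\bigl(t^2\ln\tfrac1t\bigr)\Bigr].
\]
The first claim follows from (\ref{eq:hjw}), (\ref{eq:Ibound}), and
(\ref{eq:value}). For the second, use Lemma~\ref{le:saddle} with $t=0$. Then
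$\rho_a=\sum_bW'(b|a)\psi_b$ exactly, and (\ref{eq:Rc}) and (\ref{eq:Ibound}) apply.
\end{proof}

\section{Optimality Among All Quantum Codes}

\subsection{Decoding a Message of Small Entropy}

Most outputs of a channel that distributes a small system among many receivers can
be imitated by measuring and preparing. This is the principle of Brand\~ao, Piani,
and Horodecki \cite{bph}. We need it in terms of the form $G_\omega$, and we prove it
by the chain rule argument of Brand\~ao and Harrow \cite{bh}. For a channel $\cD$
with $n$ outputs, $\cD_i$ denotes its $i$th marginal and $\cD_i^*$ the adjoint of
$\cD_i$.

\begin{lemma}\label{le:meas}
Let $\cD$ be a channel into $(\mathbb C^d)^{\otimes n}$, and let $\omega$ be an
invertible input state. There are numbers $\eta_i\ge0$ with
$\sum_{i=1}^n\eta_i\le S(\omega)$, and for each $i$ a measurement $\{N_z\}$ on the input
and states $\sigma_z$ on $\mathbb C^d$, with the following properties. First,
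$\sum_zq(z)\sigma_z=\cD_i(\omega)$, where $q(z)=\tr\omega N_z$. Second, for every Hermitian
$d\times d$ matrix $T$,
\[
G_\omega\Bigl(\cD_i^*(T)-\sum_z(\tr\sigma_zT)N_z\Bigr)\le c_d^2\,\|T\|^2\sqrt{\eta_i},
\]
where $c_d$ depends only on $d$.
\end{lemma}

\begin{proof}
Fix a finite measurement $\{M_k\}$ on $\mathbb C^d$ whose elements span the Hermitian
matrices. Then $T=\sum_k\alpha_kM_k$ with real $\alpha_k$ and $|\alpha_k|\le c\|T\|$, where
$c$ depends only on $d$. For a string $z=k_1\dots k_j$ of outcomes, put
\[
N_z=\cD^*(M_{k_1}\otimes\dots\otimes M_{k_j}\otimes I),\qquad
q(z)=\tr\omega N_z,\qquad \xi_z=\frac{\sqrt\omega N_z\sqrt\omega}{q(z)} .
\]
Strings with $q(z)=0$ have $N_z=0$ and are omitted. The $\xi_z$ are states, they
satisfy $\sum_kq(zk)\xi_{zk}=q(z)\xi_z$, and the empty string gives $\omega$.

For position $i$, let $z$ range over the strings of length $i-1$, and define
\[
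\eta_i=\sum_{z,k}q(zk)D(\xi_{zk}\|\xi_z)=\sum_zq(z)S(\xi_z)-\sum_{z,k}q(zk)S(\xi_{zk}).
\]
The sum of the $\eta_i$ telescopes and is at most $S(\omega)$. Let $\sigma_z$ be the
state of the $i$th output of $\cD(\omega)$, given the outcomes $z$ on the earlier
outputs. Then the first property holds, and $\tr\sigma_zM_k=q(zk)/q(z)$.

Let $O$ be the argument of $G_\omega$ in the statement. Then $\|O\|\le2\|T\|$. Since
$\cD_i^*(T)=\sum_{z,k}\alpha_kN_{zk}$,
\[
\sqrt\omega O\sqrt\omega=\sum_{z,k}\alpha_kq(zk)(\xi_{zk}-\xi_z).
\]
By Pinsker's and Jensen's inequalities, this matrix has trace norm at most
$c\|T\|\sqrt{2\eta_i}$. The claim follows from
$G_\omega(O)\le\|O\|\,\|\sqrt\omega O\sqrt\omega\|_1$.
\end{proof}

\subsection{A Single-Letter Lower Bound}

The next bound does not assume that the source is noisy.

\begin{theorem}\label{th:low}
Consider any source with invertible $\rho$. For $0<t\le1$ and every tuple $B$ with
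$\|B_a\|\le h$,
\[
R_q+c_dh^2e^{1/(2t)}R_q^{1/4}\ \ge\ \sum_aP(a)\tr(\rho_a-\rho)B_a
-\frac{(1-t)\kappa(B)+t\mu(B)}2-\frac{h^3e^h}6 .
\]
\end{theorem}

\begin{proof}
Take codes of rate $R$ that satisfy (\ref{eq:crit}). Fix $n$ and the seed. Let
$\omega$ be the average message, and let $\omega_{i,a}$ be its average given $x_i=a$.
All messages lie in the support of $\omega$, so we may restrict to that support and
take $\omega$ invertible. Write $M$ for the message system. The letters $X_i$ are
independent, and hence
\begin{equation}
\sum_i\sum_aP(a)D(\omega_{i,a}\|\omega)=\sum_iI(X_i;M)\le I(X^n;M)\le S(\omega)\le nR .
\label{eq:info}
\end{equation}

For position $i$ and letter $a$, put $O=\cD_i^*(B_a)$ and
$O'=\sum_z(\tr\sigma_zB_a)N_z$, as in Lemma~\ref{le:meas}. Both have norm at most $h$.
The Kadison--Schwarz inequality gives
\[
A_\omega(O)\le\tr\cD_i(\omega)B_a^2,\qquad A_\omega(O')\le\sum_zq(z)(\tr\sigma_zB_a)^2 .
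\]
By Lemmas~\ref{le:gibbs}, \ref{le:split}, and \ref{le:meas},
\begin{align}
\tr\bigl(\cD_i(\omega_{i,a})-\cD_i(\omega)\bigr)B_a\le{}&D(\omega_{i,a}\|\omega)
+\frac t2\tr\cD_i(\omega)B_a^2+\frac{1-t}2\sum_zq(z)(\tr\sigma_zB_a)^2\nonumber\\
&+c_dh^2e^{1/(2t)}\eta_i^{1/4}+\frac{h^3e^h}6 .
\label{eq:site}
\end{align}

We average (\ref{eq:site}) over $a$, over $i$, and over the seed. The first term on
the right averages to at most $R$ by (\ref{eq:info}). The average of $\eta_i^{1/4}$
is at most $R^{1/4}$ by concavity. By (\ref{eq:crit}) and monotonicity of the trace
norm under partial trace, the average of $\cD_i(\omega_{i,a})$ over $i$ and the seed
tends to $\rho_a$. Likewise, the average $\bar\rho_n$ of $\cD_i(\omega)$ tends to $\rho$.
So the left side tends to $\sum_aP(a)\tr(\rho_a-\rho)B_a$, and the second term on the
right tends to $t\mu(B)/2$.

In the third term, the states $\sigma_z$, taken over all $z$, positions, and seeds,
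form an ensemble with mean $\bar\rho_n$. Since $\rho$ is invertible,
$(1-\delta_n)\bar\rho_n\le\rho$ for some $\delta_n\to0$. Multiply the weights by
$1-\delta_n$, add the remainder $\rho-(1-\delta_n)\bar\rho_n$, and split all members into
pure states. This gives a decomposition of $\rho$, and splitting does not decrease
the mean square. So the third term averages to at most
$(1-t)\kappa(B)/(2(1-\delta_n))$. Let $n\to\infty$, and then $R\downarrow R_q$.
\end{proof}

The proof uses (\ref{eq:crit}) only through the one-letter marginals. The bound
therefore also holds for codes that are required to be accurate only letter by
letter.

\subsection{The Optimal Compression Rate}

\begin{theorem}\label{th:main}
For the source (\ref{eq:noisy}), as $\lambda\downarrow0$ and with $t=1/\ln(1/\lambda)$,
\[
R_q=\frac{\lambda^2}2\Bigl[J(t)+O\bigl(t^2\ln\tfrac1t\bigr)\Bigr],\qquad
R_c=\frac{\lambda^2}2\bigl[J(0)+O(\lambda)\bigr].
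\]
\end{theorem}

\begin{proof}
The upper bounds are Theorem~\ref{th:ach}; in particular $R_q=O(\lambda^2)$. Let $B$
attain $J(t)$. Apply Theorem~\ref{th:low} to the tuple $\lambda B$, with
$h=\lambda h_0$ and with the parameter $t'$ given by
\[
\frac1{t'}=\frac1t-4\ln\frac1t .
\]
Then $e^{1/(2t')}=\lambda^{-1/2}t^2$, so the second term on the left is
$O(\lambda^2t^2)$. Also $t'-t=O(t^2\ln\frac1t)$, and $\kappa(B)$ and $\mu(B)$ are bounded.
The right side is therefore $\frac12\lambda^2[J(t)+O(t^2\ln\frac1t)]$, which proves the
first claim.

For the second, let $B$ attain $J(0)$, and let $W$ and $\{\psi_b\}$ be admissible in
(\ref{eq:Rc}). The output distribution $\bar Q$ of $W$ gives a decomposition of
$\rho$. Apply Lemma~\ref{le:gibbs} to the diagonal matrices with entries $W(b|a)$,
$\bar Q(b)$, and $\lambda\tr\psi_bB_a$, and average over $a$. We get
\[
\lambda^2\sum_aP(a)\tr\Delta_aB_a\le I(P,W)+\frac{\lambda^2}2\kappa(B)+O(\lambda^3),
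\]
which is the required bound.
\end{proof}

\section{Applications}

\subsection{Sources with Noncommuting Density Operators}

For commuting states, $\chi=R_q=R_c$. For every other noisy source, the three rates
are different once $\lambda$ is small.

\begin{corollary}
Let $\gamma$ be the minimum of $\mu(B)-\kappa(B)$ over the tuples that attain $J(0)$.
Then
\[
R_q=\frac{\lambda^2}2\Bigl[J(0)-\frac{\gamma+o(1)}{\ln(1/\lambda)}\Bigr].
\]
If the states $\rho_a$ do not all commute, then $\gamma>0$ and $J(0)>\beta$. In that
case $R_q<R_c$ for small $\lambda$, while $R_q/R_c\to1$ and
$R_q/\chi\to J(0)/\beta>1$.
\end{corollary}

\begin{proof}
If $B^t$ attains $J(t)$, then
\[
J(0)-\gamma t\le J(t)\le J(0)-t\bigl(\mu(B^t)-\kappa(B^t)\bigr).
\]
The $B^t$ are bounded, and their limit points as $t\to0$ attain $J(0)$. Hence
$J(t)=J(0)-\gamma t+o(t)$, which gives the expansion.

Now let $B$ attain both $J(0)$ and $\gamma$, and take its decomposition from
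Lemma~\ref{le:saddle}. Suppose that $\gamma=0$. Then every $B_a$ has variance zero in
every $\psi_b$, so the vectors $\ket{\psi_b}$ are common eigenvectors of the $B_a$.
They span $\mathbb C^d$, and so the $B_a$ commute with each other. By
(\ref{eq:stat}), $\Delta_a=B_a\rho=\rho B_a$. Thus all the $\rho_a$ commute.

It remains to compare $J(0)$ with $\beta$. Put $C=\sum_b\sqrt{Q(b)}\ket{\psi_b}\bra b$,
and regard $f_a$ as a diagonal matrix. Then $\rho=CC^\dagger$,
$\Delta_a=Cf_aC^\dagger$, and $C^\dagger\rho^{-1}C$ is a projector. Therefore
\[
\sum_aP(a)\tr\Delta_a\rho^{-1}\Delta_a\le\sum_aP(a)\tr Cf_a^2C^\dagger=J(0),
\]
which is Matsumoto's bound \cite{mat}. The left side is the sum $\beta$ in
(\ref{eq:chi}) with the harmonic mean in place of the logarithmic mean. It exceeds
$\beta$ unless every $\Delta_a$ commutes with $\rho$. In that remaining case, the
choice $B_a=\rho^{-1}\Delta_a$ shows that $J(1)\ge\beta$. Since $J$ is nonincreasing and
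$\gamma>0$, we again get $J(0)>\beta$.
\end{proof}

\subsection{Depolarized Designs}

Let $\rho=I/d$ and $\Delta_a=\psi_a-I/d$, where $\{P(a),\psi_a\}$ is a projective
2-design. This means that $\sum_aP(a)\psi_a\otimes\psi_a=(I+\mathrm{swap})/(d(d+1))$.
Take
\[
B_a=\frac{d(d+1)}{1+dt}\,\Delta_a .
\]
The sum $\sum_aP(a)(\tr\psi\Delta_a)^2$ is the same for all pure $\psi$, so every
decomposition attains $\kappa(B)$. The design itself is a decomposition, and it
satisfies $\sum_bP(b)(\tr\psi_b\Delta_a)\psi_b=\Delta_a/(d(d+1))$. Hence (\ref{eq:stat})
holds, and (\ref{eq:value}) and (\ref{eq:chi}) give
\[
J(t)=\frac{d^2-1}{1+dt},\qquad\beta=d-1 .
\]
Thus $R_q/\chi\to d+1$. Example~\ref{ex:six} is the case $d=2$.

\subsection{Sources of Qubits}

For $d=2$, both orders have a closed form. Write
$\rho=\frac12(I+\bm r\cdot\bm\sigma)$ and $\Delta_a=\frac12\bm\delta_a\cdot\bm\sigma$, where
$\bm\sigma$ is the vector of Pauli matrices. Let
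$\Gamma=\sum_aP(a)\bm\delta_a\bm\delta_a^{\mathsf T}$ have rank $k$, let $\Pi$ be the
projector onto its range, and put $\Pi^\perp=I-\Pi$.

\begin{corollary}
For every noisy source of qubits, with $t=1/\ln(1/\lambda)$,
\[
R_q=\frac{\lambda^2}2\left[
\frac{(\tr\sqrt\Gamma)^2}{1-|\bm r|^2+t\,(k-1+|\Pi^\perp\bm r|^2)}
+O\bigl(t^2\ln\tfrac1t\bigr)\right].
\]
\end{corollary}

\begin{proof}
A decomposition is a distribution of unit vectors with mean $\bm r$. Its covariance
matrix $K$ has trace $1-|\bm r|^2$. The ends of the chord through $\bm r$ in a unit
direction $\bm e$ give $K=(1-|\bm r|^2)\bm e\bm e^{\mathsf T}$. By mixing chords, every
$K\ge0$ of that trace occurs.

It suffices to consider $B_a=\bm h_a\cdot(\bm\sigma-\bm r)$, because $\tr\rho B_a=0$ at
the maximum. Put $\Sigma=I-\bm r\bm r^{\mathsf T}$. We exchange the optimizations as in
Lemma~\ref{le:saddle} and maximize over the $\bm h_a$. For $t>0$ this gives
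\[
J(t)=\min_K\tr\Gamma K_t^{-1},\qquad K_t=(1-t)K+t\Sigma .
\]
By the Cauchy--Schwarz inequality,
$\tr\Gamma K_t^{-1}\ge(\tr\sqrt\Gamma)^2/\tr\Pi K_t$. Moreover,
\[
\tr\Pi K_t\le(1-t)(1-|\bm r|^2)+t\tr\Pi\Sigma=:z_t ,
\]
and $z_t$ is the denominator in the statement.

For the other direction, choose $K$ so that
$K_t=c\sqrt\Gamma+t\Pi^\perp\Sigma\Pi^\perp+mt^2\Pi^\perp$, where $m$ is a constant. The
condition on $\tr K$ gives $c\tr\sqrt\Gamma=z_t-(3-k)mt^2$. The matrix $(1-t)K$ has
diagonal blocks $c\sqrt\Gamma-t\Pi\Sigma\Pi$ and $mt^2\Pi^\perp$, and off-diagonal block
$-t\Pi\Sigma\Pi^\perp$. By the Schur complement criterion, it is positive semidefinite
if $m$ is large enough and $t$ is small. Then
$\tr\Gamma K_t^{-1}=(\tr\sqrt\Gamma)/c=(\tr\sqrt\Gamma)^2/z_t+O(t^2)$.
\end{proof}

\begin{example}
For the two equally likely states $\frac12(I+r\sigma_z\pm\lambda\sigma_x)$, with $0<r<1$,
we have $J(0)=1/(1-r^2)$ and $\beta=(\operatorname{artanh}r)/r$. Hence
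\[
\lim_{\lambda\to0}\frac{R_q}{\chi}=\frac{r}{(1-r^2)\operatorname{artanh}r},
\]
which is unbounded as $r\to1$. So no constant multiple of the Holevo quantity is
achievable for all sources of two qubit states.
\end{example}

\section{Classical Messages Below the Optimal Rate}

In this section the states $\rho_a$ are arbitrary and may have any rank. Let
$F_n(R)$ be the supremum of the expected fidelity in (\ref{eq:crit}) over classical
codes of length $n$ and rate $R$. Bob may prepare entangled states. We show that the
random list of \cite{sol}, used with one well-chosen joint type, attains the
exponent of $F_n(R)$.

We use the standard estimates for a type class $\mathsf T_v$ \cite{ck}, and
Alberti's formula \cite{alb} for positive semidefinite $\sigma$ and $\tau$:
\begin{equation}
F(\sigma,\tau)=\inf_{Z>0}(\tr\sigma Z)(\tr\tau Z^{-1}).
\label{eq:alb}
\end{equation}

\subsection{Fidelity with a Type Class}

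For a state $\sigma$, a finite list $\{\psi_b\}_{b\in\cY}$, and a distribution $v$ on
$\cY$, put
\begin{equation}
\Lambda(\sigma,v)=\sup_{Z>0}\Bigl\{-\ln\tr\sigma Z-\sum_bv(b)\ln\tr\psi_bZ^{-1}\Bigr\}.
\label{eq:Lam}
\end{equation}
By rescaling $Z$, we may replace $-\ln\tr\sigma Z$ by $1-\tr\sigma Z$ without changing
the supremum. For a type $v$ of length $n$, let $\Psi_n(v)$ be the uniform mixture
of the states $\psi_{y_1}\otimes\dots\otimes\psi_{y_n}$, $\bm y\in\mathsf T_v$.

\begin{lemma}\label{le:type}
If $\Lambda(\sigma,v)<\infty$, there are types $v_n\to v$ such that
\[
F\bigl(\sigma^{\otimes n},\Psi_n(v_n)\bigr)\ge e^{-n\Lambda(\sigma,v)-o(n)} .
\]
\end{lemma}

\begin{proof}
We use exponential tilting, as in the G\"artner--Ellis theorem. Put
$C=\sqrt\sigma\sum_b\ket{\psi_b}\bra b$. For $\theta\in\mathbb R^{\cY}$, let
\[
g(\theta)=\ln F\Bigl(\sigma,\sum_be^{\theta_b}\psi_b\Bigr)
=2\ln\bigl\|C\operatorname{diag}(e^{\theta/2})\bigr\|_1 .
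\]
For positive numbers $k_b$ we have
$\ln\sum_be^{\theta_b}k_b\ge\theta\cdot v+\sum_bv(b)\ln k_b+H(v)$. With (\ref{eq:alb}),
this gives
\begin{equation}
g(\theta)-\theta\cdot v\ge H(v)-\Lambda(\sigma,v).
\label{eq:g}
\end{equation}
In particular $C\ne0$. The function $g$ is smooth, because
$C\operatorname{diag}(e^\theta)C^\dagger$ is positive definite on the fixed range of $C$.

For a type $w$, let $\Pi_w$ be the coordinate projector onto $\mathsf T_w$, and put
\[
f_n(w)=\|C^{\otimes n}\Pi_w\|_1^2=|\mathsf T_w|\,F\bigl(\sigma^{\otimes n},\Psi_n(w)\bigr).
\]
Multiplying by a projector does not increase the trace norm. Together with the
triangle inequality, this gives
\begin{equation}
\max_we^{n\theta\cdot w}f_n(w)\le e^{ng(\theta)}
\le(n+1)^{2|\cY|}\max_we^{n\theta\cdot w}f_n(w).
\label{eq:tilt}
\end{equation}
Fix $\theta$, and let $w_n$ attain the maximum. By (\ref{eq:tilt}),
$g(\theta')\ge g(\theta)+(\theta'-\theta)\cdot w_n-o(1)$ for every $\theta'$. Every limit
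point of $w_n$ is thus a subgradient of $g$ at $\theta$, so
$w_n\to w:=\nabla g(\theta)$. Using $|\mathsf T_{w_n}|\le e^{nH(w_n)}$, we get
\begin{equation}
\liminf_n\frac1n\ln F\bigl(\sigma^{\otimes n},\Psi_n(w_n)\bigr)
\ge g(\theta)-\theta\cdot w-H(w).
\label{eq:lim}
\end{equation}

For $\delta>0$, choose $\theta$ to minimize
$g(\theta)-\theta\cdot v+\frac\delta2|\theta|^2$. By (\ref{eq:g}), a minimizer exists and
$\delta|\theta|^2$ stays bounded as $\delta\to0$. So $w=v-\delta\theta\to v$. Since
$\theta\cdot w\le\theta\cdot v$, the right side of (\ref{eq:lim}) is at least
$-\Lambda(\sigma,v)+H(v)-H(w)$. Now let $\delta\to0$ slowly with $n$.
\end{proof}

\subsection{The Exponent of the Fidelity}

\begin{theorem}\label{th:exp}
For every source and every $R\ge0$, $-\frac1n\ln F_n(R)$ converges to
\[
E(R)=\inf\Bigl\{D(P'\|P)+\sum_aP'(a)\Lambda\bigl(\rho_a,V(\cdot|a)\bigr)
+\bigl[I(P',V)-R\bigr]^+\Bigr\}.
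\]
The infimum is over finite lists $\{\psi_b\}_{b\in\cY}$, distributions $P'$ on $\cX$,
and stochastic matrices $V:\cX\to\cY$. Moreover, $E(R)>0$ if and only if $R<R_c$.
\end{theorem}

\begin{proof}
{\it Achievability.} Fix a list, $P'$, and $V$ for which the expression is finite.
Take types $P_n\to P'$ supported within the support of $P'$. Apply
Lemma~\ref{le:type} to each $\rho_a$, with length $nP_n(a)$, to get conditional types
$V_n\to V$ on that support. The seed consists of $N=\lfloor e^{nR}\rfloor$ independent
uniform draws from the class of the output type of $(P_n,V_n)$.

If $\bm x$ has type $P_n$, Alice names the first draw that has conditional type $V_n$
given $\bm x$. If there is none, or if $\bm x$ has another type, she names the first
draw. Bob prepares the corresponding product of pure states. One draw succeeds with
probability $p\ge(n+1)^{-|\cX||\cY|}e^{-nI(P_n,V_n)}$, so some draw succeeds with
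probability at least $\frac12\min\{1,Np\}$. Given success, the named sequence is
uniform over the $V_n$-shell of $\bm x$. Grouping the positions by their letter, we
have
\[
\hat\rho_{\bm x}\ge\tfrac12\min\{1,Np\}\bigotimes_a\Psi_{nP_n(a)}\bigl(V_n(\cdot|a)\bigr).
\]
The fidelity is monotone and homogeneous in each argument, and multiplicative on
products. Also $P^n(\mathsf T_{P_n})=e^{-nD(P'\|P)-o(n)}$. Hence
$\limsup_n-\frac1n\ln F_n(R)\le E(R)$.

{\it Converse.} Fix $0<\eta<1$. Choose a finite list $\{\psi_b\}$ whose convex hull
contains $(1-\eta)\sigma+\eta I/d$ for every state $\sigma$; any sufficiently fine net of
pure states will do. Fix a type $P'$, and let $a$ range over its support. For
$0<s\le1$ and $Z_a>0$, put $k_a(b)=\tr\psi_bZ_a^{-1}$ and
\[
\Phi(V;s,Z)=\sum_aP'(a)\Bigl[1-\tr\rho_aZ_a-\sum_bV(b|a)\ln k_a(b)\Bigr]
+s\bigl(I(P',V)-R\bigr).
\]
This function is continuous and convex in $V$. It is concave in $(s,Z)$, because
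$1/k_a(b)=\min\{\bra\xi Z_a\ket\xi:\langle\xi|\psi_b\rangle=1\}$ is concave in $Z_a$. By
the minimax theorem and (\ref{eq:Lam}),
\begin{equation}
\sup_{s,Z}\min_V\Phi=\min_V\sup_{s,Z}\Phi\ge E(R)-D(P'\|P).
\label{eq:mm}
\end{equation}

Fix $s$ and $Z$. Let $q$ be a distribution on $\cY$ that maximizes
$\sum_aP'(a)\ln c_a$, where $c_a=\sum_bq(b)k_a(b)^{1/s}$, and put
$T_a=c_a^{-s}Z_a^{-1}$. Take $V(b|a)=q(b)k_a(b)^{1/s}/c_a$, and use
$I(P',V)\le\sum_aP'(a)D(V(\cdot|a)\|q)$ and $1-x\le-\ln x$. This gives
\begin{equation}
\min_V\Phi\le-\sum_aP'(a)\ln\tr\rho_aT_a^{-1}-sR .
\label{eq:dual}
\end{equation}
The optimality condition for $q$ reads $\sum_aP'(a)(\tr\psi_bT_a)^{1/s}\le1$ for every
$b$. By convexity it extends to the convex hull of the list. Hence
$\sum_aP'(a)(\tr\sigma T_a)^{1/s}\le(1-\eta)^{-1/s}$ for every state $\sigma$.

This bound tensorizes by conditioning, a simple case of King's multiplicativity
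theorem \cite{king}. Indeed, let $\sigma$ be a state of several systems with first
marginal $\sigma_1$. Then $\tr\sigma(T_a\otimes T')=(\tr\sigma_1T_a)(\tr\sigma'_aT')$,
where the state $\sigma'_a$ of the other systems does not depend on $T'$. By
induction, with $T_{\bm x}=\bigotimes_iT_{x_i}$,
\begin{equation}
\sum_{\bm x}(P')^n(\bm x)(\tr\sigma T_{\bm x})^{1/s}\le(1-\eta)^{-n/s}
\label{eq:tensor}
\end{equation}
for every state $\sigma$ of $n$ systems, entangled or not.

Given the seed, a classical code sends a message $m$ with some probability
$\pi(m|\bm x)$, and Bob prepares a state $\sigma_m$. Let $\mathbb E$ denote the uniform
average over $\bm x\in\mathsf T_{P'}$. Its weights are at most
$(n+1)^{|\cX|}(P')^n(\bm x)$. By Jensen's inequality, $\pi\le1$, and (\ref{eq:tensor}),
\[
\mathbb E\sum_m\pi(m|\bm x)\tr\sigma_mT_{\bm x}
\le\Bigl(\sum_m\mathbb E(\tr\sigma_mT_{\bm x})^{1/s}\Bigr)^s
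\le(n+1)^{|\cX|}(1-\eta)^{-n}e^{nsR} .
\]
The same bound holds for $\mathbb E\tr\hat\rho_{\bm x}T_{\bm x}$, which is the average
over the seed. By (\ref{eq:alb}),
$F(\rho_{\bm x},\hat\rho_{\bm x})\le(\tr\rho_{\bm x}T_{\bm x}^{-1})(\tr\hat\rho_{\bm x}T_{\bm x})$.
With (\ref{eq:dual}), we obtain
\[
\mathbb E\,F(\rho_{\bm x},\hat\rho_{\bm x})\le(n+1)^{|\cX|}(1-\eta)^{-n}e^{-n\min_V\Phi} .
\]
Optimize over $s$ and $Z$ by (\ref{eq:mm}), and sum over types using
$P^n(\mathsf T_{P'})\le e^{-nD(P'\|P)}$. Then let $\eta\to0$. For every $n$, the result
is
\[
F_n(R)\le(n+1)^{2|\cX|}e^{-nE(R)} .
\]

{\it Positivity.} For $R>R_c$ the fidelity tends to $1$, so $E(R)=0$. Since $E$ is
Lipschitz, also $E(R_c)=0$. Conversely, suppose that $E(R)=0$. By Jensen's
inequality and (\ref{eq:alb}),
$\Lambda(\sigma,v)\ge-\ln F(\sigma,\sum_bv(b)\psi_b)\ge0$. Along a minimizing sequence we
therefore have
\[
P'\to P,\qquad\sum_bV(b|a)\psi_b\to\rho_a,\qquad\limsup I(P',V)\le R .
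\]
Consider the point whose coordinates are the matrices $P'(a)\sum_bV(b|a)\psi_b$ and
the number $H(P')-I(P',V)$. By Bayes' rule, the set of all such points is the convex
hull of the points $\bigl((p(a)\psi)_a,H(p)\bigr)$, with $p$ a distribution on $\cX$
and $\psi$ pure. This hull is compact. A limit point of the sequence thus gives an
admissible $W$ in (\ref{eq:Rc}) with $I(P,W)\le R$, and so $R_c\le R$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{hor} M.~Horodecki, ``Limits for compression of quantum information carried
by ensembles of mixed states,'' {\it Phys.\ Rev.\ A,} vol.~57, p.~3364, 1998.

\bibitem{bcfjs} H.~Barnum, C.~M.~Caves, C.~A.~Fuchs, R.~Jozsa, and B.~Schumacher,
``On quantum coding for ensembles of mixed states,'' {\it arXiv:quant-ph/0008024.}

\bibitem{sol} E.~Soljanin, ``Compressing mixed-state sources by sending classical
information,'' {\it arXiv:quant-ph/0110130.}

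\bibitem{nc} M.~A.~Nielsen and I.~L.~Chuang, {\it Quantum Computation and Quantum
Information.} Cambridge Univ.\ Press, 2000.

\bibitem{sch} B.~Schumacher, ``Quantum coding,'' {\it Phys.\ Rev.\ A,} vol.~51,
p.~2738, 1995.

\bibitem{dvc} W.~D\"ur, G.~Vidal, and J.~I.~Cirac, ``Visible compression of
commuting mixed states,'' {\it Phys.\ Rev.\ A,} vol.~64, 022308, 2001.

\bibitem{np} H.~Nator and U.~Pereg, ``Coordination capacity for classical-quantum
correlations,'' {\it arXiv:2404.18297.}

\bibitem{mat} K.~Matsumoto, ``Reverse estimation theory, complementality between
RLD and SLD, and monotone distances,'' {\it arXiv:quant-ph/0511170.}

\bibitem{win} A.~Winter, ``Compression of sources of probability distributions and
density operators,'' {\it arXiv:quant-ph/0208131.}

\bibitem{pol} A.~M.~Polloreno, ``A Koashi--Imoto criterion for Holevo-rate visible
compression,'' {\it arXiv:2611.33129.}

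\bibitem{oyb} A.~Oufkir, Y.~Yao, and M.~Berta, ``Exponents for classical-quantum
channel simulation in purified distance,'' {\it arXiv:2410.10770.}

\bibitem{sion} M.~Sion, ``On general minimax theorems,'' {\it Pacific J.\ Math.,}
vol.~8, p.~171, 1958.

\bibitem{hjw} P.~Hayden, R.~Jozsa, and A.~Winter, ``Trading quantum for classical
resources in quantum data compression,'' {\it J.\ Math.\ Phys.,} vol.~43, p.~4404,
2002.

\bibitem{bph} F.~G.~S.~L.~Brand\~ao, M.~Piani, and P.~Horodecki, ``Generic emergence
of classical features in quantum Darwinism,'' {\it Nature Commun.,} vol.~6, 7908,
2015.

\bibitem{bh} F.~G.~S.~L.~Brand\~ao and A.~W.~Harrow, ``Quantum de Finetti theorems
under local measurements with applications,'' {\it arXiv:1210.6367.}

\bibitem{ck} I.~Csisz\'ar and J.~K\"orner, {\it Information Theory: Coding Theorems
for Discrete Memoryless Systems,} 2nd ed. Cambridge Univ.\ Press, 2011.

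\bibitem{alb} P.~M.~Alberti, ``A note on the transition probability over
$C^*$-algebras,'' {\it Lett.\ Math.\ Phys.,} vol.~7, p.~25, 1983.

\bibitem{king} C.~King, ``Maximal $p$-norms of entanglement breaking channels,''
{\it Quantum Inf.\ Comput.,} vol.~3, p.~186, 2003.
\end{thebibliography}
\end{document}
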